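\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\normm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\comi}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bP}{\mathbf P}
\newcommand{\LL}{L^1_kL^2_v}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The optimal Gevrey radius for the non-cutoff Boltzmann equation}
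\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small perturbations of a Maxwellian for the non-cutoff Boltzmann equation on the torus. For hard potentials and $s<1/2$, we prove that the spatial radius in the Gevrey class of index $1/(2s)$ is at least $ct^{(1+2s)/(2s)}$ at every time $t>0$, and that neither the index nor the radius can be improved. The previous large-time bound, due to Li, Liu and Wang, was $ct$. The time-uniform estimate which they left open is shown to fail for the Boltzmann equation, for every $s$. For $s>1/2$ we improve their short-time radius by an unbounded factor. The regularity estimates extend to moderately soft potentials.
\end{abstract}

\maketitle

\section{Introduction}

Without angular cutoff, the Boltzmann collision operator diffuses in velocity like a fractional Laplacian of order $2s$, and free transport passes this diffusion on to the space variable. For hard potentials, solutions near equilibrium thus become analytic if $s\ge 1/2$, and Gevrey regular of index $1/(2s)$ if $s<1/2$ \cite{CLX}. It is natural to ask how fast the radius of this regularity grows. Li, Liu and Wang \cite{LLW} recently bounded the spatial radius from below by $ct^{(1+2s)/(2s)}$ for $t\le1$, and by $ct$ for $t\ge1$. At large times they reach the exponent $(1+2s)/(2s)$ only in a larger Gevrey class.

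Here we determine the radius for $s<1/2$: it is of order $t^{(1+2s)/(2s)}$ at all times. We also identify the Gevrey estimates that hold uniformly in time, and we show that the short-time radius of \cite{LLW} is not sharp for any solution when $s>1/2$.

\subsection{Boltzmann equation}
For $x\in\mathbb T^3=(\R/2\pi\Z)^3$ and $v\in\R^3$ we consider
\[
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B\,(G_*'F'-G_*F)\,d\sigma\,dv_* .
\]
The four functions are evaluated at $v_*',v',v_*,v$, where $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$. With $\theta$ the angle between $v-v_*$ and $\sigma$, the kernel is supported in $0\le\theta\le\pi/2$ and satisfies
\[
B=|v-v_*|^\gamma b(\cos\theta),\qquad \sin\theta\, b(\cos\theta)\approx\theta^{-1-2s},\qquad 0<s<1,\quad -2s<\gamma\le1 .
\]
We put
\[
\nu=2s+\min\{\gamma,0\}\in(0,2),\qquad \tau=\max\{1,1/\nu\}.
\]
In the setting $0\le\gamma\le1$ of \cite{LLW} one has $\nu=2s$.

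Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\sqrt\mu f$. Then
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf-\cL f=\Gamma(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$ and $\cL f=\Gamma(\sqrt\mu,f)+\Gamma(f,\sqrt\mu)$.

\subsection{Notations and function spaces}
We write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and the inner product of the complex space $L^2=L^2(\R^3_v)$, and $\cS$ for the Schwartz space in $v$. The operator $\Gamma$ is extended complex bilinearly. Unless stated otherwise, the constants $c,C>0$ depend only on the kernel $B$. We set
\[
\hat f(k)=(2\pi)^{-3}\int_{\mathbb T^3}e^{-ik\cdot x}f\,dx,\qquad \norm f_{\LL}=\sum_{k\in\Z^3}\norm{\hat f(k)},\qquad \cB_k=\cL-iv\cdot k .
\]
Let $\bP$ be the orthogonal projection onto $\mathcal N=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt\mu$. A datum $f_0\in\LL$ is \emph{admissible} if $\bP\hat f_0(0)=0$, that is, if $F_0$ has the same total mass, momentum and energy as $\mu$. The triple norm of \cite{AMUXY} is
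\[
\normm h^2=\iiint B\Big(\mu_*|h'-h|^2+|h_*|^2\big(\sqrt{\mu'}-\sqrt\mu\big)^2\Big)\,d\sigma\,dv_*\,dv .
\]
The \emph{spatial radius} of $f(t)$ in the Gevrey class of index $\tau$ is
\[
R(t)=\sup\Big\{R\ge0:\ \sum_ke^{(R|k|)^{1/\tau}}\norm{\hat f(t,k)}<\infty\Big\}.
\]
Equivalently,
\begin{equation}\label{radius}
R(t)^{1/\tau}=\liminf_{|k|\to\infty}|k|^{-1/\tau}\log\frac1{\norm{\hat f(t,k)}} .
\end{equation}
For $\tau=1$ this is the usual radius of analyticity.

\subsection{Comparison with the toy model}
For the equation $\partial_tg+v\cdot\nabla_xg+(-\Delta_v)^sg=0$, the $k$-th mode is damped by a factor $\exp(-ct^{1+2s}|k|^{2s})$; see \cite{MX}. This carries two different pieces of information. Letting $|k|\to\infty$ at a fixed time gives the radius $t^{(1+2s)/(2s)}$. Letting $t\to\infty$ at a fixed $k\neq0$ gives decay faster than any exponential. Both are contained in the estimate
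\begin{equation}\label{unif}
\forall\,\alpha\in\Z_+^3,\qquad \sup_{t\ge1}t^{\rho|\alpha|}\norm{\partial_x^\alpha f(t)}_{\LL}\le C^{|\alpha|+1}(|\alpha|!)^r
\end{equation}
with $(\rho,r)=(\frac{1+2s}{2s},\tau)$. This pair is proposed in \cite{LLW} on the basis of model equations, and is left open there. For the Boltzmann equation with $0\le\gamma\le1$, that paper proves \eqref{unif} for the two weaker pairs $(1,\tau)$ and $(\frac{1+2s}{2s},\frac{1+2s}{2s})$. We shall see that, for $s<1/2$, the Boltzmann equation has the first property of the model but not the second.

\subsection{Main results}
Throughout, $f_0$ is admissible, $\norm{f_0}_{\LL}\le\epsilon_0$ with $\epsilon_0$ small, and $f$ is the global solution of \eqref{eq} of Duan, Liu, Sakamoto and Strain \cite{DLSS}; see Proposition \ref{prop:exist}. For multi-indices $\alpha,\beta,\beta'\in\Z_+^3$ we write $n=|\alpha|+|\beta|+|\beta'|$.

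\begin{theorem}[Global estimate]\label{thm:global}
There are $\lambda>0$ and $S:\Z^3\to[0,\infty)$, with $\lambda$ independent of $f_0$ and $\sum_kS(k)\le C\norm{f_0}_{\LL}$, such that for all $t>0$ and all $k,\alpha,\beta,\beta'$,
\begin{equation}\label{main}
t^{|\alpha|}\norm{k^\alpha v^{\beta'}\partial_v^\beta\hat f(t,k)}\le C^nn!\,\big(1+n^{\tau-1}t^{-1/\nu}\big)^ne^{-\lambda t}S(k).
\end{equation}
Consequently
\begin{equation}\label{profile}
\sum_k\sup_{t>0}\,\exp\Big(\lambda t+c\min\big\{t|k|,\,(t^{1+1/\nu}|k|)^{1/\tau}\big\}\Big)\norm{\hat f(t,k)}\le C\norm{f_0}_{\LL}.
\end{equation}
In particular, if $\nu<1$, then $R(t)\ge ct^{1+1/\nu}$ for every $t>0$.
\end{theorem}

For the next result, define
\[
d(t)=\sum_k\Big(\int_0^t\normm{e^{t'\cB_k}\hat f_0(k)}^2dt'\Big)^{1/2},\qquad \ell(t)=1+\log^+\frac1{t+d(t)} .
\]

\begin{theorem}[Local estimate]\label{thm:local}
Let $\nu>1$. For $0<t\le1$ and all $\alpha,\beta,\beta'$,
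\begin{equation}\label{local}
t^{|\alpha|}\norm{v^{\beta'}\partial_v^\beta\partial_x^\alpha f(t)}_{\LL}\le C^{n+1}n!\,\big(t^{1/\nu}\ell(t)^{1-1/\nu}\big)^{-n}.
\end{equation}
Hence $R(t)\ge ct^{1+1/\nu}\ell(t)^{1-1/\nu}$. For every datum, $\ell(t)\to\infty$ as $t\to0$. If
\begin{equation}\label{extra}
\sum_k\comi k^q\big(\norm{\hat f_0(k)}_{H^q_v}+\norm{\comi v^q\hat f_0(k)}\big)<\infty\quad\text{for some }0<q\le1,
\end{equation}
then $\liminf_{t\to0}\ell(t)/|\log t|\ge q/20$.
\end{theorem}

The lower bounds concern smooth data with $F_0>0$. Once a profile $\varphi$ is fixed, $f_\zeta$ denotes the solution with datum $\zeta\varphi$, and $R_\zeta$ its radius.

\begin{theorem}[Optimality]\label{thm:opt}
{\rm(i)} Let $\chi(x)=\sum_{k\ne0}e^{-|k|^s}e^{ik\cdot x}$ and $\varphi=\chi\sqrt\mu$, so that $F_0=(1+\zeta\chi)\mu$. There is $\epsilon_1>0$ such that, for all $0<\epsilon\le\epsilon_1$ and all $t>0$,
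\begin{equation}\label{mean}
\frac1{2\epsilon}\int_{-\epsilon}^{\epsilon}\liminf_{|k|\to\infty}|k|^{-2s}\log\frac1{\norm{\hat f_\zeta(t,k)}}\,d\zeta\le Ct^{1+2s}.
\end{equation}
Thus, given $t>0$, for almost every $\zeta\in(-\epsilon_1,\epsilon_1)$ the function $f_\zeta(t)$ lies in no spatial Gevrey class of index less than $1/(2s)$. If $\gamma\ge0$ and $s\le1/2$, then $R_\zeta(t)\le Ct^{(1+2s)/(2s)}$ for a set of $\zeta\in(-\epsilon,\epsilon)$ of measure at least $\epsilon$.

{\rm(ii)} There are $k_*\in\Z^3\setminus\{0\}$ and a real $\phi\in C_c^\infty(\R^3)$ such that, with $\varphi=\phi(v)\cos(k_*\cdot x)$ and for almost every small real $\zeta$,
\[
\limsup_{t\to\infty}\,t^{-1}\log\norm{\hat f_\zeta(t,k_*)}>-\infty .
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $0\le\gamma\le1$, $\rho>0$ and $r\ge1$. Estimate \eqref{unif} holds for all small admissible data with $F_0\geq0$, with a constant allowed to depend on the datum, if and only if $r\ge\max\{\rho,\tau\}$. In particular it fails for $(\rho,r)=(\frac{1+2s}{2s},\tau)$, whatever $s\in(0,1)$.
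\end{corollary}

\begin{remark}
Let $\gamma\ge0$. Whenever $n^{\tau-1}\ge t^{1/\nu}$, estimate \eqref{main} gives
\[
t^{\frac{1+2s}{2s}|\alpha|+\frac1{2s}(|\beta|+|\beta'|)}\norm{k^\alpha v^{\beta'}\partial_v^\beta\hat f(t,k)}\le C^n(n!)^\tau e^{-\lambda t}S(k).
\]
For $t\le1$ this is the supremum part of \cite[Theorem 1.2]{LLW}, with velocity weights added. For $s<1/2$ it holds at every time, as soon as $n\ge t^{1/(1-2s)}$. So the open estimate is true for all high derivatives, and the velocity radius also grows, like $t^{1/(2s)}$ at least. Both global estimates of \cite{LLW}, including their time integrals, are special cases of \eqref{strong} below.
\end{remark}

\begin{remark}
We do not determine the radius of analyticity for $s>1/2$. For $s=1/2$ and $\gamma\ge0$, our bounds match when $t\le1$, but leave a gap between $t$ and $t^2$ when $t$ is large. For $\gamma<0$ we do not claim that the index $\tau$ is optimal.
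\end{remark}

\subsection{Related literature}
The smoothing effect of grazing collisions was established in \cite{De,ADVW}, and conditional regularity for large data in \cite{IS}. The perturbative theory rests on \cite{AMUXY,GS}. For the solutions of \cite{DLSS}, Duan, Li and Liu \cite{DLL} obtained the Gevrey index $1+\frac1{2s}$. Chen, Li and Xu \cite{CLX} lowered it to $\tau$ when $\gamma\ge0$, following the treatment of the Landau equation in \cite{CaoLX}. The closest work to ours is \cite{LLW}.

For $\gamma<0$, He, Ji and Li \cite{HJL} treat large data locally in time and reach the index $\max\{1,\frac{2-\gamma}{4s}\}$. This is better than ours when $\nu<1$. On the other hand, Theorem \ref{thm:global} is global and keeps the Gaussian weight of the datum. The sharpness of the index is discussed in \cite{CLX,HJL} through model equations. For homogeneous Maxwellian molecules, where $\cL$ can be diagonalized, see \cite{LMPX}. We know of no earlier upper bound on the radius for the inhomogeneous equation.

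Enhanced dissipation for the non-cutoff equation is studied in \cite{BCD}. Theorem \ref{thm:local} is a kinetic analogue of results of Herbst and Skibsted \cite{HS} and of Chemin, Gallagher and Zhang \cite{CGZ} on parabolic systems, and it uses their idea of trading smallness for a larger radius.

\subsection{Methodology}
As in \cite{CLX}, we differentiate along fields $y(t)\partial_x+w(t)\partial_v$ with $y'=w$. Their commutator with transport is $w'\partial_v$. We normalize them at the time $T$ at which the estimate is wanted, by taking $|w|=a(t/T)^\tau$. Then $w$ stays small, which keeps the derivatives of the Maxwellian harmless, while $w'$ is of size $1/T$. This last gain produces the growth of the radius. We also replace $\partial_v$ by the creation operator $\partial_v-v/2$, as is done for the Landau equation in \cite{LX}. It obeys an exact Leibniz rule for $\Gamma$, so only the standard trilinear estimate is needed.

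For the lower bounds we make the collision frequency complex. The operator $\exp(z\cL-i\xi v_1)$ is a contraction depending holomorphically on $z$ in a half-plane, and the modes of the torus sample it at the points $z=\xi/|k|$. An interpolation inequality gives Theorem \ref{thm:opt}(i) for the linearized equation. A trace argument shows that some $\cB_k$ with $k\in\Z^3\setminus\{0\}$ has nonempty spectrum. This does not follow from the classical theory \cite{EP}, which concerns small $|k|$. The use of Lidskii's theorem to produce eigenvalues is borrowed from \cite{CHL}. We return to the nonlinear equation by subharmonicity in the amplitude of the datum, in the spirit of \cite{Ch}.

\subsection{Organization of the paper}
Section \ref{sec:pre} recalls the estimates on the collision operator and constructs the solution. Section \ref{sec:dir} contains the basic recursion. Theorems \ref{thm:global}, \ref{thm:local} and \ref{thm:opt} are proved in Sections \ref{sec:global}, \ref{sec:local} and \ref{sec:opt}. The Appendix treats the linearized equation.

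\section{Preliminaries}\label{sec:pre}

\subsection{Coercivity and trilinear estimate}
The operator $\cL$ is symmetric, commutes with rotations, and has kernel $\mathcal N$. The conservation laws give $\bP(\Gamma(f,g)+\Gamma(g,f))=0$. We use the following bounds for $f,g,h\in\cS$:
\begin{gather}
c\normm{(\mathbf I-\bP)h}^2\le-(\cL h,h),\label{coer}\\
|(\Gamma(f,g),h)|\le C\norm f\,\normm g\,\normm h,\label{tri}\\
c\big(\norm{\comi v^{\gamma/2}h}_{H^s}+\norm{\comi v^{s+\gamma/2}h}\big)\le\normm h\le C\norm{\comi v^{s+\gamma/2}h}_{H^s}.\label{comp}
\end{gather}
See \cite[Propositions 2.1 and 2.2]{AMUXY} and \cite[Theorem 2.1]{GS}. The norm used in \cite{GS} is equivalent to $\normm\cdot$.

Let $\cV\subset L^2$ be the completion of $\cS$ for $\normm\cdot$, and $\cV'$ its dual. Then $\Gamma:L^2\times\cV\to\cV'$ and $\cL:\cV\to\cV'$ are bounded, and
\begin{equation}\label{garding}
-(\cL h,h)\ge c\normm h^2-C\norm h^2 .
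\end{equation}

\subsection{Creation operators}
For $1\le l\le3$ let
\[
A_l=\mu^{-1/2}\partial_{v_l}\mu^{1/2}=\partial_{v_l}-\tfrac12v_l,\qquad \cH=1+\sum_lA_lA_l^* .
\]
The Hermite functions $\psi_\beta=A^\beta\sqrt\mu/\sqrt{\beta!}$ form an orthonormal basis of $L^2$, and $\cH\psi_\beta=(1+|\beta|)\psi_\beta$. Let $\Pi_N$ be the projection onto the span of the $\psi_\beta$ with $|\beta|\le N$. Put $\norm h_{(q)}=\norm{\cH^{q/2}h}$. For $q\ge0$ this norm is equivalent to $\norm h_{H^q}+\norm{\comi v^qh}$. From \eqref{comp} we get
\begin{equation}\label{shubin}
c\norm h_{(\nu/2)}\le\normm h\le C\norm h_{(3)},\qquad \norm h_{\cV'}\le C\norm h_{(-\nu/2)} .
\end{equation}
Indeed, if $\gamma<0$, interpolation with parameter $-\gamma/(2s)$ between the two norms on the left of \eqref{comp} gives the unweighted norm of $H^{s+\gamma/2}$. The other assertions are immediate.

Since $A_l\psi_\beta=\sqrt{\beta_l+1}\,\psi_{\beta+e_l}$, we have
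\begin{equation}\label{Abound}
\norm{A_lh}_{(q-1)}\le C\norm h_{(q)}\quad(|q|\le1),\qquad \normm{A^\beta\sqrt\mu}\le C(1+|\beta|)^{3/2}\sqrt{\beta!}\le C|\beta|!\,,
\end{equation}
and, by induction on $m$,
\begin{equation}\label{pm}
\sum_{|\beta|=m}\frac{m!}{\beta!}(A^\beta)^*A^\beta=p_m(\cH):=(\cH+2)(\cH+3)\cdots(\cH+m+1).
\end{equation}
A product of $m$ factors $A_l$ or $A_l^*$ sends the $\psi_\beta$ to mutually orthogonal vectors of squared norm at most $p_m(1+|\beta|)$. As $v_l=-A_l-A_l^*$ and $2\partial_{v_l}=A_l-A_l^*$, it follows from \eqref{pm} that
\begin{equation}\label{convert}
\norm{v^{\beta'}\partial_v^\beta h}\le4^m\max_{|\beta''|=m}\norm{A^{\beta''}h},\qquad m=|\beta|+|\beta'| .
\end{equation}

The operator $Q$ commutes with translations in $v$. Therefore
\begin{equation}\label{leibniz}
A_l\Gamma(f,g)=\Gamma(A_lf,g)+\Gamma(f,A_lg).
\end{equation}
By \eqref{tri}, \eqref{shubin} and \eqref{pm}, this shows that $\Gamma:\cS\times\cS\to\cS$ is continuous. Finally, $A_l^*(p\sqrt\mu)=-(\partial_{v_l}p)\sqrt\mu$ for polynomials $p$. So $A_l^*$ preserves $\mathcal N$, and
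\begin{equation}\label{perp}
\bP h=0\quad\Longrightarrow\quad\bP A_lh=0 .
\end{equation}

\subsection{Linear and nonlinear solutions}
The next two lemmas are of a standard type. They are proved in the Appendix.

\begin{lemma}\label{lem:wp}
Let $k\in\R^3$, $h_0\in L^2$ and $g\in L^2(0,T;\cV')$. The problem
\begin{equation}\label{lin}
\partial_th=\cB_kh+g,\qquad h(0)=h_0
\end{equation}
has a unique solution in $C([0,T];L^2)\cap L^2(0,T;\cV)$. If $h_0\in\cS$ and $g\in C([0,T];\cS)$, then $h\in C^1([0,T];\cS)$. The semigroup $e^{t\cB_k}$ so defined is contractive, and it is the strong limit of $e^{t\Pi_N\cB_k\Pi_N}\Pi_N$.
\end{lemma}

Given $\lambda>0$, $\Lambda\ge0$ and $0<T\le\infty$, put $e_\Lambda(t)=e^{(\lambda-\Lambda)t}$ and
\[
\norm h_{X_\Lambda}=\sup_{0<t<T}e_\Lambda\norm h+\Big(\int_0^Te_\Lambda^2\big(\normm h^2+\Lambda\norm h^2\big)dt\Big)^{1/2},\qquad
\norm g_{Y_\Lambda}=\norm{e_\Lambda g}_{L^2(0,T;\cV')} .
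\]

\begin{lemma}\label{lem:hypo}
There are $\lambda,C_0>0$, independent of $k,\Lambda,T$, such that the solution of \eqref{lin} satisfies
\[
\norm h_{X_\Lambda}\le C_0\big(\norm{h_0}+\norm g_{Y_\Lambda}\big)
\]
whenever $|k|\ge1$, or $k=0$ and $\bP h\equiv0$.
\end{lemma}

We fix this $\lambda$. Let $*$ denote convolution on $\Z^3$. By \eqref{tri} and Minkowski's inequality,
\begin{equation}\label{bil}
\norm{\widehat{\Gamma(u,u')}}_{Y_\Lambda}+\norm{\widehat{\Gamma(u',u)}}_{Y_\Lambda}\le C\norm{\hat u}_{X_0}*\norm{\hat u'}_{X_\Lambda}
\end{equation}
as functions of $k$. Moreover,
\begin{equation}\label{XX}
\norm h_{X_\Lambda}\le2\norm h_{X_0},\qquad \norm h_{X_0}\le e^{\Lambda T}\norm h_{X_\Lambda}.
\end{equation}
Define the Picard iterates by $f^0=0$ and
\[
(\partial_t+v\cdot\nabla_x-\cL)f^{j+1}=\Gamma(f^j,f^j),\qquad f^{j+1}|_{t=0}=f_0 .
\]

\begin{proposition}\label{prop:exist}
Let $f_0$ be complex valued and admissible, with $\norm{f_0}_{\LL}\le\epsilon_0$. Then $\bP\hat f^j(t,0)=0$ and, with $T=\infty$,
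\begin{equation}\label{basic}
\sum_k\norm{\hat f^j(k)}_{X_0}\le2C_0\norm{f_0}_{\LL}.
\end{equation}
The iterates converge in this norm, uniformly in $f_0$, to a solution $f$ of \eqref{eq}. The map $f_0\mapsto f$ is holomorphic in the open ball, and its differential at $0$ is given by the operators $e^{t\cB_k}$.
\end{proposition}

\begin{proof}
The identity $\bP\Gamma(f^j,f^j)=0$ gives $\bP\hat f^{j+1}(t,0)=0$. By Lemma \ref{lem:hypo} and \eqref{bil}, for small $\epsilon_0$ the iteration preserves the ball \eqref{basic} and contracts distances there by a factor $1/2$. Each iterate is a continuous polynomial in $f_0$, and for $j\ge1$ its linear part is $f^1$. The conclusions follow.
\end{proof}

The same contraction estimate holds without the factor $e^{\lambda t}$. Hence $f$ coincides with the solution of \cite{DLSS} when $F_0\ge0$.

\begin{remark}[Reduction to smooth functions]\label{rem:smooth}
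For $N\ge2$ the truncations
\[
f_{0,N}=\sum_{|k|\le N}e^{ik\cdot x}\,\Pi_N\hat f_0(k)
\]
are admissible, have norm at most $\norm{f_0}_{\LL}$, and converge to $f_0$. By Lemma \ref{lem:wp}, their iterates are trigonometric polynomials in $x$ with coefficients in $C^1([0,\infty);\cS)$. These iterates converge to $f$, in the norm of \eqref{basic}, as $j,N\to\infty$. The map $h\mapsto\norm{v^{\beta'}\partial_v^\beta h}$ is lower semicontinuous on $L^2$. By Fatou's lemma, it is therefore enough to prove \eqref{main} and \eqref{local} for these iterates, uniformly in $j$ and in large $N$.
\end{remark}

\section{Estimates on directional derivatives}\label{sec:dir}

Fix $0<T<\infty$, $0<a\le1/2$ and $\Lambda\ge0$. For $0\le t\le T$ set
\[
w_\pm(t)=a\Big(\frac tT\Big)^{\tau\pm i},\qquad w=|w_\pm|\le a,\qquad
Z_l^\pm=w_\pm\Big(A_l+\frac t{1+\tau\pm i}\,\partial_{x_l}\Big).
\]
The complex exponents give two independent fields of the same size. The six operators $Z_l^\pm$ commute, and we write $Z^\kappa$, $\kappa\in\Z_+^6$, for their monomials. Their coefficients are Lipschitz in $t$ and vanish at $t=0$. They have three properties.
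\begin{itemize}
\item[(Z1)] $[\partial_t+v\cdot\nabla_x,Z_l^\pm]=w_\pm'A_l$, and $|w_\pm'|\le Cw/t$. Indeed, $[v\cdot\nabla_x,A_l]=-\partial_{x_l}$, and $w_\pm$ is the derivative of $tw_\pm/(1+\tau\pm i)$.
\item[(Z2)] The operators $wA_l$ and $wt\partial_{x_l}$ are linear combinations of $Z_l^+$ and $Z_l^-$, with coefficients that depend only on $t$ and are bounded by $C$.
\item[(Z3)] Each $Z_l^\pm$ satisfies the Leibniz rule \eqref{leibniz}.
\end{itemize}
We measure derivatives of order $m$ by the following functions of $k\in\Z^3$:
\begin{gather*}
[u]_m=\frac1{m!}\max_{|\kappa|=m}\norm{\widehat{Z^\kappa u}}_{X_\Lambda},\qquad
[g]'_m=\frac1{m!}\max_{|\kappa|=m}\norm{\widehat{Z^\kappa g}}_{Y_\Lambda},\\
\{u\}_m=\frac1{m!}\max_{|\kappa|=m}\norm{e_\Lambda\widehat{Z^\kappa u}}_{L^2(0,T;\cV)}\le[u]_m .
\end{gather*}

\begin{proposition}\label{prop:rec}
Let $u$ be a trigonometric polynomial in $x$ with coefficients in $C^1([0,T];\cS)$, such that $\bP\hat u(t,0)=0$. Put $g=(\partial_t+v\cdot\nabla_x-\cL)u$. Then, for all $m\ge1$ and all $k$,
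\begin{equation}\label{rec}
[u]_m\le C\Big(\mathcal E_m+\sum_{p=1}^ma^p\{u\}_{m-p}+[g]'_m\Big).
\end{equation}
Here $C$ is independent of $T,a,\Lambda,m,k$, and, with $L=\max\{1,\Lambda T\}$ and $\vartheta=\frac2\nu-1$,
\[
\mathcal E_m=\begin{cases}aT^{-1/\nu}m^{\tau-1}[u]_{m-1},&\nu\le1,\\[2pt]
aT^{-1/\nu}L^{1/\nu-1}\{u\}_{m-1}^{\vartheta}[u]_{m-1}^{1-\vartheta},&\nu>1 .\end{cases}
\]
\end{proposition}

\begin{proof}
Let $|\kappa|=m$. The function $Z^\kappa u$ vanishes at $t=0$ and satisfies
\[
(\partial_t+v\cdot\nabla_x-\cL)Z^\kappa u=I_1+I_2+Z^\kappa g,
\]
where $I_1=[Z^\kappa,\cL]u$ and $I_2=[\partial_t+v\cdot\nabla_x,Z^\kappa]u$. On the zero mode, $Z^\kappa$ is a multiple of a monomial in the $A_l$. So $\bP\widehat{Z^\kappa u}(t,0)=0$ by \eqref{perp}. Lemma \ref{lem:hypo} now gives, for every $k$,
\begin{equation}\label{start}
\norm{\widehat{Z^\kappa u}}_{X_\Lambda}\le C_0\big(\norm{\hat I_1}_{Y_\Lambda}+\norm{\hat I_2}_{Y_\Lambda}+m!\,[g]'_m\big).
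\end{equation}

\emph{Estimate on $I_1$.} By (Z3),
\[
I_1=\sum_{0\ne\kappa'\le\kappa}\binom\kappa{\kappa'}\Big(\Gamma(Z^{\kappa'}\sqrt\mu,Z^{\kappa-\kappa'}u)+\Gamma(Z^{\kappa-\kappa'}u,Z^{\kappa'}\sqrt\mu)\Big).
\]
If $|\kappa'|=p$, then $Z^{\kappa'}\sqrt\mu$ does not depend on $x$, and $\normm{Z^{\kappa'}\sqrt\mu}\le Ca^pp!$ by \eqref{Abound}. Using \eqref{tri} and the identity $\sum_{|\kappa'|=p}\binom\kappa{\kappa'}=\binom mp$, we obtain
\[
\frac1{m!}\norm{\hat I_1}_{Y_\Lambda}\le C\sum_{p=1}^ma^p\{u\}_{m-p}.
\]

\emph{Estimate on $I_2$.} By (Z1), $\hat I_2$ is a sum of $m$ terms $w_\pm'A_lh$, where $h=\widehat{Z^{\kappa'}u}$ and $|\kappa'|=m-1$.

(i) \emph{Case $\nu\le1$.} Here $w^\nu/t=a^\nu/T$. Since $-\frac\nu2=(1-\nu)\frac\nu2+\nu(\frac\nu2-1)$, interpolation and \eqref{shubin} give
\[
\norm{w_\pm'A_lh}_{\cV'}\le C\frac{w^\nu}t\norm{wA_lh}_{(\nu/2)}^{1-\nu}\norm{A_lh}_{(\nu/2-1)}^\nu
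\le C\frac{a^\nu}T\normm{wA_lh}^{1-\nu}\normm h^\nu .
\]
The second inequality uses \eqref{Abound}. By (Z2), $wA_lh$ is a bounded combination of two functions $\widehat{Z^{\kappa''}u}$ with $|\kappa''|=m$. H\"older's inequality in time then yields
\[
\frac1{m!}\norm{\hat I_2}_{Y_\Lambda}\le C\frac{a^\nu m^{1-\nu}}T[u]_m^{1-\nu}[u]_{m-1}^\nu=C[u]_m^{1-\nu}\mathcal E_m^\nu\le\frac{[u]_m}{2C_0}+C\mathcal E_m .
\]

(ii) \emph{Case $\nu>1$.} Here $w/t=a/T$, $0<\vartheta<1$ and $1-\frac\nu2=\vartheta\frac\nu2$. Thus
\[
\norm{w_\pm'A_lh}_{\cV'}\le C\frac aT\norm h_{(1-\nu/2)}\le C\frac aT\normm h^\vartheta\norm h^{1-\vartheta}.
\]
By the definition of $X_\Lambda$, we have $\norm{e_\Lambda h}_{L^2(0,T;L^2)}\le(T/L)^{1/2}\norm h_{X_\Lambda}$. Since $\frac{1-\vartheta}2=1-\frac1\nu$, H\"older's inequality gives $\norm{\hat I_2}_{Y_\Lambda}\le C\,m!\,\mathcal E_m$.

Insert these bounds in \eqref{start}, divide by $m!$ and take the maximum over $\kappa$. The term $[u]_m/2$ is finite and can be absorbed on the left.
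\end{proof}

\section{Global-in-time estimate on radius}\label{sec:global}

In this section $\Lambda=0$, and $f^j$ are the smooth iterates of Remark \ref{rem:smooth}. Put
\[
\omega_m=\prod_{p=1}^m\big(1+p^{\tau-1}T^{-1/\nu}\big)^{-1},\qquad S_j^T=\sum_{m\ge0}\omega_m[f^j]_m,\qquad S_j=\sup_{T>0}S_j^T .
\]

\begin{proposition}\label{prop:S}
There is $a\in(0,1/2]$, independent of $T$, such that $\sum_kS_j(k)\le4C_0\norm{f_0}_{\LL}$ for all $j$, provided $\epsilon_0$ is small.
\end{proposition}

\begin{proof}
The factors in $\omega_m$ are at most $1$ and do not increase with $p$. Hence
\begin{equation}\label{omega}
\omega_m\le\omega_p\,\omega_{m-p}\le\omega_{m-p},\qquad m^{\tau-1}T^{-1/\nu}\omega_m\le\omega_{m-1}.
\end{equation}
Take $u=f^{j+1}$ and $g=\Gamma(f^j,f^j)$ in Proposition \ref{prop:rec}. Since $L=1$, in both cases we have $\mathcal E_m\le am^{\tau-1}T^{-1/\nu}[u]_{m-1}$. By (Z3) and \eqref{bil},
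\[
[g]'_m\le C\sum_{p=0}^m[f^j]_p*[f^j]_{m-p},\qquad\text{so that}\qquad\sum_{m\ge0}\omega_m[g]'_m\le C\,S_j^T*S_j^T .
\]
Let $\Sigma_M=\sum_{m=0}^M\omega_m[u]_m$, which is finite. We use Lemma \ref{lem:hypo} for $m=0$, and \eqref{rec} with \eqref{omega} for $1\le m\le M$. As $a+\sum_{p\ge1}a^p\le3a$, this gives
\[
\Sigma_M\le C_0\norm{\hat f_0}+C_1a\,\Sigma_M+C_1\,S_j^T*S_j^T
\]
at each $k$, with $C_1\geq1$ independent of $T,a,M,j$. Fix $a=1/(2C_1)$. Letting $M\to\infty$ and taking the supremum over $T$, we find
\[
S_{j+1}\le2C_0\norm{\hat f_0}+2C_1\,S_j*S_j .
\]
Sum over $k$. Since $S_0=0$, the claim follows by induction on $j$ when $16C_0C_1\epsilon_0\le1$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:global}]
At $t=T$ we have $w=a$. By (Z2), for $|\alpha|+|\beta''|=n$,
\[
e^{\lambda T}a^nT^{|\alpha|}\norm{k^\alpha A^{\beta''}\hat f^j(T,k)}\le C^nn!\,[f^j]_n(k)\le C^nn!\,\omega_n^{-1}S_j(k).
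\]
Moreover $\omega_n^{-1}\le(1+n^{\tau-1}T^{-1/\nu})^n$. Since $T$ is arbitrary, \eqref{convert} gives \eqref{main} for $f^j$, with $S_j$ in place of $S$. By Remark \ref{rem:smooth} it holds for $f$, where $S$ is the lower limit of the $S_j$ along a sequence $j,N\to\infty$.

For $k\ne0$, choose $l$ with $|k_l|\ge|k|/\sqrt3$ and apply \eqref{main} with $\alpha=ne_l$:
\[
e^{\lambda t}\norm{\hat f(t,k)}\le S(k)\Big(\frac{C_2n}{t|k|}+\frac{C_2n^\tau}{t^{1+1/\nu}|k|}\Big)^n,\qquad C_2\geq1 .
\]
Let $\Phi$ be the minimum appearing in \eqref{profile}, and take $n=\lfloor\Phi/(2eC_2)\rfloor$. The bracket is then at most $1/e$, and \eqref{profile} follows. If $\nu<1$, then $\Phi=(t^{1+1/\nu}|k|)^{1/\tau}$ for $|k|\ge t^{\nu/(1-\nu)}$. The bound on $R(t)$ now follows from \eqref{radius}.
\end{proof}

We record a consequence. Let $t\ge1$ and $m=|\alpha|$. Applying \eqref{shubin}, and \eqref{main} with $m\le n\le m+3$, we get
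\[
\normm{k^\alpha\hat f(t,k)}\le C^{m+1}S(k)\,e^{-\lambda t}\big(m!\,t^{-m}+(m!)^\tau t^{-(1+1/\nu)m}\big).
\]
For real $q$ one has $\sup_{t\ge1}t^{qm}e^{-\lambda t/2}\le C_q^{m}(m!)^{\max\{q,0\}}$. Since $\tau\le1+1/\nu$, we conclude that for every $\rho>0$,
\begin{equation}\label{strong}
\sum_k\sup_{t\ge1}e^{\lambda t/2}\,t^{\rho|\alpha|}\normm{k^\alpha\hat f(t,k)}\le C_\rho^{|\alpha|+1}(|\alpha|!)^{\max\{\rho,\tau\}}\norm{f_0}_{\LL}.
\end{equation}

\section{Local-in-time refined estimate on radius}\label{sec:local}

This section proves Theorem \ref{thm:local}. Let $\nu>1$, $f_0\ne0$ and $0<T\le1$. Write $d=d(T)$. Lemma \ref{lem:hypo} gives $0<d\le C_0\epsilon_0\le1$. With $\vartheta=\frac2\nu-1$ and a small constant $a_1\le1/2$, we choose
\[
L=1+\frac\vartheta2\log^+\frac1{T+d},\qquad\Lambda=\frac LT,\qquad a=a_1T^{1/\nu}L^{1-1/\nu}.
\]
Then $TL\le1$, and so $a\le a_1$ because $\nu<2$. Moreover
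\begin{equation}\label{Lbounds}
L\ge\tfrac\vartheta2\,\ell(T),\qquad e^Ld^\vartheta\le e\,d^{\vartheta/2}\le e\,(C_0\epsilon_0)^{\vartheta/2}.
\end{equation}
Let $f^j$ be the iterates for the datum $f_{0,N}$. By Lemma \ref{lem:hypo}, we may take $N$ so large that the quantity $d(T)$ of this datum is at most $2d$.

\emph{Step 1: order zero.} Put $D_j=\sum_k\norm{e^{\lambda t}\hat f^j(k)}_{L^2(0,T;\cV)}$. Lemma \ref{lem:hypo}, \eqref{tri} and \eqref{basic} give $D_{j+1}\le2e^\lambda d+C\epsilon_0D_j$. Hence $D_j\le Cd$. Together with \eqref{basic} and \eqref{XX}, this yields
\begin{equation}\label{zero}
\sum_k\{f^j\}_0\le Cd,\qquad\sum_k[f^j]_0\le1 .
\end{equation}

\emph{Step 2: higher orders.} Put $\Sigma^j=\sum_k\sum_{m\ge1}[f^j]_m$. For $m\ge1$, (Z3), \eqref{bil} and \eqref{XX} give
\[
[\Gamma(f^j,f^j)]'_m\le C\norm{\hat f^j}_{X_0}*[f^j]_m+Ce^L\sum_{p=1}^{m-1}[f^j]_p*[f^j]_{m-p}.
\]
Apply Proposition \ref{prop:rec} to $u=f^{j+1}$. Our choice of $a$ gives
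\[
\mathcal E_m=a_1\{u\}_{m-1}^\vartheta[u]_{m-1}^{1-\vartheta}\le a_1[u]_{m-1}.
\]
For $m=1$, H\"older's inequality and \eqref{zero} give $\sum_k\mathcal E_1\le Cd^\vartheta$. The terms with $p=m$ in \eqref{rec} contribute at most $Cd$ in total.

Now sum \eqref{rec} over $1\le m\le M$ and over the finitely many modes of $u$. The remaining terms containing $u$ are at most $Ca_1$ times the left side, and are absorbed if $a_1$ is small. Letting $M\to\infty$, we obtain
\[
\Sigma^{j+1}\le C_3\big(d^\vartheta+\epsilon_0\Sigma^j+e^L(\Sigma^j)^2\big).
\]
By \eqref{Lbounds}, $2C_3(\epsilon_0+2C_3e^Ld^\vartheta)\le1$ when $\epsilon_0$ is small. Induction on $j$ then gives $\Sigma^j\le2C_3d^\vartheta$, and so $e^L\Sigma^j\le1$.

\emph{Step 3: conclusion.} Since $e_\Lambda(T)\ge e^{-L}$, for $n\ge1$ we have
\[
\sum_k\max_{|\kappa|=n}\norm{\widehat{Z^\kappa f^j}(T,k)}\le n!\,e^L\Sigma^j\le n! .
\]
Also $w(T)=a\ge cT^{1/\nu}\ell(T)^{1-1/\nu}$. So (Z2), \eqref{convert} and Remark \ref{rem:smooth} give \eqref{local} at $t=T$. The case $n=0$ is \eqref{basic}. The bound on $R(t)$ follows by optimizing in $n$, as in Section \ref{sec:global}.

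\emph{Step 4: size of $\ell$.} By Lemma \ref{lem:hypo} and dominated convergence, $d(t)\to0$ as $t\to0$. Thus $\ell(t)\to\infty$.

Assume now \eqref{extra}. For $h_0=\hat f_{0,N}(k)$, the function $e^{t\cB_k}h_0-h_0$ solves \eqref{lin} with zero datum and source $\cB_kh_0$. Moreover
\[
\normm{h_0}+\norm{\cB_kh_0}_{\cV'}\le C\comi k\norm{h_0}_{(3)}\le CN^{5/2}\norm{\hat f_0(k)} .
\]
Applying Lemma \ref{lem:hypo} to these functions and to $f_0-f_{0,N}$, we get
\[
d(T)\le CT^{1/2}N^{5/2}+C\norm{f_0-f_{0,N}}_{\LL}\le C_{f_0}\big(T^{1/2}N^{5/2}+N^{-q/2}\big).
\]
The choice $N\approx T^{-1/10}$ gives $d(T)\le C_{f_0}T^{q/20}$. This completes the proof of Theorem \ref{thm:local}.\qed

\section{Optimality}\label{sec:opt}

For $\re z>0$ and $\xi\in\R$ let
\[
W_N(z,\xi)=\exp\big(\Pi_N(z\cL-i\xi v_1)\Pi_N\big)\Pi_N .
\]
Since $\cL$ is symmetric and nonpositive, these operators are contractions. They are holomorphic in $z$, and by Lemma \ref{lem:wp} they converge strongly when $z>0$. By Vitali's theorem, they converge weakly in the whole half-plane to a holomorphic family of contractions $W(z,\xi)$, and
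\begin{equation}\label{sample}
W(t,\xi)=e^{t\cB_{(\xi/t)e_1}},\qquad t>0 .
\end{equation}

\subsection{High frequencies at a fixed time}

\begin{proposition}\label{prop:high}
There is $C>0$ with the following property. For every $T>0$ and every sufficiently large $J$, some $k\in\Z^3$ with $J\le|k|\le2J$ satisfies
\[
\norm{e^{T\cB_k}\sqrt\mu}\ge\exp\big(-CT^{1+2s}|k|^{2s}\big).
\]
\end{proposition}

\begin{proof}
Put $\xi=2TJ\ge1$ and $U(z)=(W(z,\xi)\sqrt\mu,\,e^{-i\xi v_1}\sqrt\mu)$. This function is holomorphic for $\re z>0$, and $|U|\le1$.

\emph{Step 1: few collisions.} Fix $t>0$. For $0\le t'\le t$ let
\[
h=e^{t'\cB_{(\xi/t)e_1}}\sqrt\mu,\qquad h_1=e^{-i(t'\xi/t)v_1}\sqrt\mu .
\]
Then $\frac d{dt'}(h,h_1)=(\cL h,h_1)$. The energy identity gives $-\int_0^t(\cL h,h)dt'\le\frac12$, and \eqref{comp} gives $-(\cL h_1,h_1)\le C\xi^{2s}$. By the Cauchy--Schwarz inequality for the form $-\cL$, we get $|U(t)-1|\le C(t\xi^{2s})^{1/2}$. Hence, for a small constant $c_0$,
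\[
|U(z_0)|\ge\tfrac12,\qquad z_0=c_0\xi^{-2s}.
\]
Let $M=\lceil2T/z_0\rceil$. For large $J$ we have $z_0<T$ and $M\le CT^{1+2s}J^{2s}$.

\emph{Step 2: choice of nodes.} Consider the points $\xi/|k|\in[T,2T]$, where $k\in\Z^3$ and $J\le|k|\le2J$. The map $z\mapsto\xi^2/z^2$ has derivative of modulus at least $J^2/T$ on $[T,2T]$. By Legendre's theorem, every positive integer congruent to $1$ modulo $4$ is a sum of three squares. So every closed subinterval of $[T,2T]$ of length $4T/J^2$ contains one of these points. Since $M=o(J^2)$, for large $J$ we can choose among them
\[
z_l\in\Big[T+\frac{(l-1)T}M,\ T+\frac{(l-\frac12)T}M\Big],\qquad1\le l\le M .
\]
Then $|z_l-z_{l'}|\ge|l-l'|\,T/(2M)$.

\emph{Step 3: interpolation.} Let $\mathsf b(z)=\prod_l\frac{z_l-z}{z_l+z}$, and let $\mathsf b_l$ be the same product without its $l$-th factor. We have
\[
|\mathsf b(z_0)|\le\exp\Big(-2\sum_l\frac{z_0}{z_l}\Big)\le e^{-2},\qquad
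|\mathsf b_l(z_l)|\ge\frac{(l-1)!\,(M-l)!}{(8M)^{M-1}} .
\]
Thus $\sum_l|\mathsf b_l(z_l)|^{-1}\le(16M)^{M-1}/(M-1)!\le(16e)^M$. The function
\[
U_1(z)=\sum_lU(z_l)\frac{\mathsf b_l(z)}{\mathsf b_l(z_l)}
\]
agrees with $U$ at the nodes. In the half-plane it is bounded by $\eta=(16e)^M\max_l|U(z_l)|$. The Schwarz lemma gives $|U-U_1|\le(1+\eta)|\mathsf b|$. At $z_0$ we obtain $\frac12\le\eta+(1+\eta)e^{-2}$, and so $\eta\ge\frac14$.

Therefore $|U(z_l)|\ge\frac14(16e)^{-M}$ at some node $z_l=\xi/|k|$. By \eqref{sample}, rotation invariance and contractivity,
\[
|U(z_l)|\le\norm{e^{z_l\cB_{|k|e_1}}\sqrt\mu}=\norm{e^{z_l\cB_k}\sqrt\mu}\le\norm{e^{T\cB_k}\sqrt\mu}.
\]
The bound on $M$ finishes the proof.
\end{proof}

\subsection{Large times at a fixed frequency}
We use two classical facts.
\begin{itemize}
\item Every square matrix $X$ satisfies $\norm{e^X}_{HS}\le\norm{e^{(X+X^*)/2}}_{HS}$, where $\norm\cdot_{HS}$ is the Hilbert--Schmidt norm \cite[Theorem IX.3.1]{Bh}.
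\item A trace class operator with spectral radius zero has trace zero. This is a case of Lidskii's theorem \cite[Chapter 3]{Si}.
\end{itemize}

\begin{proposition}\label{prop:eig}
For some integer $j\ge1$, the operator $e^{\cB_{je_1}}$ is compact and has a nonzero eigenvalue.
\end{proposition}

\begin{proof}
By \eqref{garding} and \eqref{shubin}, the nonnegative form $-(\cL h,h)$ is closed on $\cV$ and dominates $c\norm h_{(\nu/2)}^2-C\norm h^2$. The $m$-th eigenvalue of $\cH$ is of order $m^{1/3}$. By the min--max principle, $-\cL$ has discrete spectrum $\lambda_1\le\lambda_2\le\cdots$, with $\lambda_m\ge\max\{0,cm^{\nu/6}-C\}$. Hence
\[
0<\Theta(t):=\norm{e^{t\cL}}_{HS}^2=\sum_me^{-2t\lambda_m}\le C(1+t^{-6/\nu}).
\]
The matrix inequality above and the min--max principle give $\norm{W_N(z,\xi)}_{HS}^2\le\Theta(\re z)$. Passing to the weak limit,
\begin{equation}\label{HS}
\norm{W(z,\xi)}_{HS}^2\le\Theta(\re z).
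\end{equation}
In particular the operators $e^{t\cB_{je_1}}$ are compact. Being weakly holomorphic and locally bounded in the Hilbert--Schmidt class, $W(\cdot,\xi)$ is holomorphic with values in that class. So $\mathscr T(z,\xi)=\tr W(z,\xi)^2$ is holomorphic in $z$, and $|\mathscr T|\le\Theta(\re z)$.

Suppose that every $e^{\cB_{je_1}}$, $j\ge1$, has spectral radius zero. By Gelfand's formula and contractivity, the same is true of $e^{t\cB_{je_1}}$ for all $t>0$. Fix $\xi>0$. Lidskii's theorem and \eqref{sample} give $\mathscr T(\xi/j,\xi)=0$ for all $j\ge1$.

For $\re y>1$ we have $\re(1/y)\ge|y|^{-2}$. Hence $y^{-12/\nu}\mathscr T(1/y,\xi)$ is bounded and holomorphic in that half-plane. Its zeros $y=j/\xi$, $j>\xi$, violate the Blaschke condition, because $\sum1/j=\infty$. So it vanishes identically. It follows that
\begin{equation}\label{trzero}
\mathscr T(1,\xi)=0\qquad\text{for all }\xi>0 .
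\end{equation}

On the other hand, for $h\in\cS$, Duhamel's formula gives
\[
\norm{W(1,\xi)h-e^{\cL}h}\le\xi\int_0^1\norm{v_1e^{t\cL}h}\,dt .
\]
Thus $W(1,\xi)\to e^\cL$ strongly as $\xi\to0$. By \eqref{HS}, the convergence is weak in the Hilbert--Schmidt class, and $\norm{W(1,\xi)}_{HS}\le\norm{e^\cL}_{HS}$. In a Hilbert space these two facts imply convergence in norm. Therefore $\mathscr T(1,\xi)\to\Theta(1)>0$, which contradicts \eqref{trzero}.
\end{proof}

\subsection{Passage to the nonlinear equation}

\begin{lemma}\label{lem:transfer}
Let $\varphi\neq0$ be admissible. Suppose that $t_m>0$, $k_m\in\Z^3$ and $M_m\to\infty$ satisfy $\norm{e^{t_m\cB_{k_m}}\hat\varphi(k_m)}\ge e^{-M_m}$. If $0<2\epsilon\norm\varphi_{\LL}\le\epsilon_0$, then
\[
\frac1{2\epsilon}\int_{-\epsilon}^\epsilon\liminf_{m\to\infty}\frac1{M_m}\log\frac1{\norm{\hat f_\zeta(t_m,k_m)}}\,d\zeta\le C_*,
\]
where $C_*$ is an absolute constant. The integrand is nonnegative.
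\end{lemma}

\begin{proof}
If $G$ is holomorphic in the unit disc, $|G|\le1$ and $G(0)\ne0$, then
\begin{equation}\label{harnack}
\int_{-1/2}^{1/2}\log\frac1{|G(y)|}\,dy\le C_*\log\frac1{|G(0)|}.
\end{equation}
Indeed, by the Riesz factorization, $\log(1/|G|)$ is the sum of a nonnegative harmonic function and of the Green functions with poles at the zeros of $G$. For a summand that is harmonic in $|y|<3/4$, the inequality follows from Harnack's inequality. Each other summand has a uniformly bounded integral, and its value at $0$ is at least $\log(4/3)$.

Let $h_m$ be the unit vector in the direction of $e^{t_m\cB_{k_m}}\hat\varphi(k_m)$, and put $C_\varphi=2C_0\norm\varphi_{\LL}$. By Proposition \ref{prop:exist}, the function
\[
G_m(y)=\frac{\big(\hat f_{2\epsilon y}(t_m,k_m),h_m\big)}{2\epsilon y\,C_\varphi}
\]
is holomorphic in the unit disc, with $|G_m|\le1$ and $|G_m(0)|\ge e^{-M_m}/C_\varphi$. Moreover
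\[
C_\varphi|\zeta|\ge\norm{\hat f_\zeta(t_m,k_m)}\ge C_\varphi|\zeta|\,|G_m(\zeta/2\epsilon)| .
\]
Apply \eqref{harnack} to $G_m$, divide by $M_m$, and use Fatou's lemma.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:opt}]
(i) The function $\chi$ is real and smooth, and has mean zero. So $\varphi$ is admissible, and $F_0>0$ for small real $\zeta$. Fix $t>0$. Proposition \ref{prop:high} provides $k_m$ with $|k_m|\to\infty$, to which Lemma \ref{lem:transfer} applies with
\[
t_m=t,\qquad M_m=Ct^{1+2s}|k_m|^{2s}+|k_m|^s .
\]
This proves \eqref{mean}. In particular the integrand is finite almost everywhere. This excludes a bound $\norm{\hat f_\zeta(t,k)}\le Ce^{-c|k|^{1/r}}$ with $r<1/(2s)$. If $\gamma\ge0$ and $s\le1/2$, the integrand is $R_\zeta(t)^{2s}$ by \eqref{radius}, and Chebyshev's inequality gives the last assertion.

(ii) Let $k_*=je_1$ be given by Proposition \ref{prop:eig}. The adjoint of $e^{\cB_{k_*}}$ has an eigenvector $\psi$ with an eigenvalue $z_*\ne0$. Choose a real $\phi\in C_c^\infty$ with $(\phi,\psi)\ne0$. Then
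\[
|(e^{m\cB_{k_*}}\phi,\psi)|=|z_*|^m|(\phi,\psi)|,\qquad m\ge1 .
\]
The profile $\varphi$ is admissible and $\hat\varphi(k_*)=\phi/2$. Also $F_0>0$ for small real $\zeta$, since $\phi$ has compact support. Apply Lemma \ref{lem:transfer} with $t_m=m$, $k_m=k_*$ and $M_m$ a large multiple of $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sufficiency follows from \eqref{strong}. Conversely, optimizing \eqref{unif} over $\alpha$ gives
\[
\norm{\hat f(t,k)}\le C\exp\big(-c\,(t^\rho|k|)^{1/r}\big),\qquad t\ge1,
\]
with constants depending on the datum. If $r<\rho$, this contradicts Theorem \ref{thm:opt}(ii). If $1\le r<\tau$, then $\tau=1/(2s)$, and it contradicts Theorem \ref{thm:opt}(i) at $t=1$.
\end{proof}

\appendix

\section{The linearized equation}

\begin{proof}[Proof of Lemma \ref{lem:wp}]
First let $h_0\in\cS$ and $g\in C([0,T];\cS)$. Let $h_N$ solve $\partial_th_N=\Pi_N(\cB_kh_N+g)$ with $h_N(0)=\Pi_Nh_0$. Since $p_m(\cH)$ commutes with $\Pi_N$, identity \eqref{pm} gives
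\[
\frac12\frac d{dt}\sum_{|\beta|=m}\frac{m!}{\beta!}\norm{A^\beta h_N}^2=\sum_{|\beta|=m}\frac{m!}{\beta!}\re\big(A^\beta(\cB_kh_N+g),A^\beta h_N\big).
\]
By \eqref{leibniz}, \eqref{tri} and $[A_l,v\cdot k]=k_l$,
\[
\norm{[A^\beta,\cB_k]h}_{\cV'}\le C_{m,k}\sum_{|\beta'|<m}\normm{A^{\beta'}h}.
\]
Using \eqref{garding}, Gronwall's lemma and induction on $m$, we bound each $A^\beta h_N$ in $L^\infty(0,T;L^2)\cap L^2(0,T;\cV)$, uniformly in $N$. Thus $(h_N)$ is bounded in $C^1([0,T];\cS)$. A subsequence converges in $C([0,T];\cS)$ to a solution, which belongs to $C^1([0,T];\cS)$ by the equation.

The case $m=0$ bounds this solution in $C([0,T];L^2)\cap L^2(0,T;\cV)$ by $C_T(\norm{h_0}+\norm g_{L^2(0,T;\cV')})$. Existence for general data follows by density.

If $h$ is a solution with zero data, and $h_1$ is an $\cS$-valued solution of $\partial_th_1=\cB_{-k}h_1$, then $(h(t'),h_1(t-t'))$ is constant in $t'$. Hence $h(t)=0$, which proves uniqueness. The last assertion follows from uniqueness, density and $\re(\cB_kh,h)\le0$.
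\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hypo}]
We use a compensating function in the sense of Kawashima \cite{Ka}, obtained by truncating the usual cross term of hypocoercivity \cite{Vi}. By density we may assume that the data are smooth.

Let $|k|\ge1$, $e=k/|k|$, $V=v\cdot e$ and $K=\Pi_3(e\cdot\nabla_v)\Pi_3$. The operator $K$ is skew-adjoint and of finite rank. Both $K:L^2\to\cV$ and $KV:L^2\to L^2$ are bounded, uniformly in $e$. If $h\in\mathcal N$, then $h$ and $Vh$ lie in the range of $\Pi_3$, and so
\[
\re(KVh,h)=\re\big(e\cdot\nabla_v(Vh),h\big)=\tfrac12\norm h^2 .
\]
For general $h$, with $h^\perp=(\mathbf I-\bP)h$, it follows that
\[
\re(KVh,h)\ge\tfrac14\norm{\bP h}^2-C\norm{h^\perp}^2 .
\]
Put $E=\norm h^2-\delta|k|^{-1}(iKh,h)$. For small $\delta>0$ we have $\frac12\norm h^2\le E\le2\norm h^2$. By \eqref{lin} and \eqref{coer},
\begin{align*}
E'&=2\re(\cL h+g,h)-2\delta\re(KVh,h)-2\delta|k|^{-1}\re\big(iK(\cL h^\perp+g),h\big)\\
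&\le-(2c-C\delta)\normm{h^\perp}^2-\tfrac\delta4\norm{\bP h}^2+C\norm g_{\cV'}\normm h .
\end{align*}
Fix $\delta$ small. Since $\normm{\bP h}\le C\norm{\bP h}$ and $\norm h\le C\normm h$, there is $\lambda>0$ such that
\[
E'+2\lambda E+c\normm h^2\le C\norm g_{\cV'}^2 .
\]
If $k=0$ and $\bP h\equiv0$, the same inequality holds with $E=\norm h^2$, directly from \eqref{coer}. Multiplying by $e_\Lambda^2$ gives
\[
(e_\Lambda^2E)'+2\Lambda e_\Lambda^2E+c\,e_\Lambda^2\normm h^2\le Ce_\Lambda^2\norm g_{\cV'}^2 ,
\]
and integration in time completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, Entropy dissipation and long-range interactions, \emph{Arch. Ration. Mech. Anal.} 152 (2000), 327--355.

\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential, \emph{J. Funct. Anal.} 262 (2012), 915--1010.

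\bibitem{BCD} J. Bedrossian, M. Coti Zelati and M. Dolce, Taylor dispersion and phase mixing in the non-cutoff Boltzmann equation on the whole space, arXiv:2211.05079.

\bibitem{Bh} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{CaoLX} H. Cao, W.-X. Li and C.-J. Xu, Analytic smoothing effect of the spatially inhomogeneous Landau equations for hard potentials, arXiv:2205.02992.

\bibitem{CHL} S. Chanillo, B. Helffer and A. Laptev, Nonlinear eigenvalues and analytic hypoellipticity, \emph{J. Funct. Anal.} 209 (2004), 425--443.

\bibitem{CGZ} J.-Y. Chemin, I. Gallagher and P. Zhang, On the radius of analyticity of solutions to semi-linear parabolic systems, arXiv:2004.03908.

\bibitem{CLX} J.-L. Chen, W.-X. Li and C.-J. Xu, Sharp regularization effect for the non-cutoff Boltzmann equation with hard potentials, arXiv:2305.02861.

\bibitem{Ch} T. Christiansen, Several complex variables and the distribution of resonances in potential scattering, \emph{Comm. Math. Phys.} 259 (2005), 711--728.

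\bibitem{De} L. Desvillettes, About the regularizing properties of the non-cut-off Kac equation, \emph{Comm. Math. Phys.} 168 (1995), 417--440.

\bibitem{DLL} R. Duan, W.-X. Li and L. Liu, Gevrey regularity of mild solutions to the non-cutoff Boltzmann equation, arXiv:2105.00474.

\bibitem{DLSS} R. Duan, S. Liu, S. Sakamoto and R. M. Strain, Global mild solutions of the Landau and non-cutoff Boltzmann equations, \emph{Comm. Pure Appl. Math.} 74 (2021), 932--1020.

\bibitem{EP} R. S. Ellis and M. A. Pinsky, The first and second fluid approximations to the linearized Boltzmann equation, \emph{J. Math. Pures Appl.} 54 (1975), 125--156.

\bibitem{GS} P. T. Gressman and R. M. Strain, Global classical solutions of the Boltzmann equation without angular cut-off, \emph{J. Amer. Math. Soc.} 24 (2011), 771--847.

\bibitem{HJL} L.-B. He, J. Ji and W.-X. Li, On the Boltzmann equation with soft potentials: existence, uniqueness and smoothing effect of mild solutions, arXiv:2410.13205.

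\bibitem{HS} I. Herbst and E. Skibsted, Analyticity estimates for the Navier--Stokes equations, arXiv:0907.4351.

\bibitem{IS} C. Imbert and L. Silvestre, Global regularity estimates for the Boltzmann equation without cut-off, \emph{J. Amer. Math. Soc.} 35 (2022), 625--703.

\bibitem{Ka} S. Kawashima, The Boltzmann equation and thirteen moments, \emph{Japan J. Appl. Math.} 7 (1990), 301--320.

\bibitem{LMPX} N. Lerner, Y. Morimoto, K. Pravda-Starov and C.-J. Xu, Gelfand--Shilov smoothing properties of the radially symmetric spatially homogeneous Boltzmann equation without angular cutoff, \emph{J. Differential Equations} 256 (2014), 797--831.

\bibitem{LX} H.-G. Li and C.-J. Xu, Analytic Gelfand--Shilov smoothing effect of the spatially homogeneous Landau equation, arXiv:2205.10482.

\bibitem{LLW} W.-X. Li, L. Liu and H. Wang, On the radius of analyticity and Gevrey regularity for the Boltzmann equation, arXiv:2601.13560.

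\bibitem{MX} Y. Morimoto and C.-J. Xu, Ultra-analytic effect of Cauchy problem for a class of kinetic equations, \emph{J. Differential Equations} 247 (2009), 596--617.

\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Vi} C. Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009), no. 950.

\end{thebibliography}

\end{document}
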